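\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}
\newcommand{\tAnn}{\widetilde{\Ann}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
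\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Integrating non-unitary representations of the Virasoro algebra to the semigroup of annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Virasoro modules with locally finite $L_0$ exponentiate to holomorphic representations of the semigroup of partially thin annuli by bounded operators on a Hilbert space. The only condition is that the spectrum of $L_0$ lie in a half-strip; the central charge may be any complex number. The resulting norm bound has optimal order. When the weight spaces are finite dimensional, a nondegenerate invariant Hermitian form yields a $*$-representation on a Krein space. We also prove the conjecture of Henriques and Tener that every path of inward pointing vector fields exponentiates to an annulus.
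\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $c\in\C$. Let $\cX$ be the space of smooth complex vector fields $X=\sum_n x_nL_n$ on the unit circle, where $L_n=z^{n+1}\partial_z$, topologised by the norms $\|X\|_\sigma=\sum_n(1+|n|)^\sigma|x_n|$. It carries a Lie bracket and a cocycle
\[
[L_m,L_n]=(m-n)L_{m+n},\qquad \omega(L_m,L_n)=\tfrac c{12}(m^3-m)\delta_{m+n,0}.
\]
A \emph{$\Vir_c$-module} is a vector space with operators $L_n$ such that $L_mL_n-L_nL_m=[L_m,L_n]+\omega(L_m,L_n)$. A vector field is \emph{inward} if $\Re\sum x_nz^n\le0$ on $S^1$. The global object attached to the inward cone is a central extension $\tAnn_c$ of the Segal--Neretin semigroup of annuli, in the version of \cite{HT24} where the two boundary circles may touch. Each of its elements is a scalar multiple of a time-ordered exponential $\prod_{1\ge t\ge0}\Exp(X(t)dt)$ of a path of inward vector fields.

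Henriques and Tener \cite{HT25} proved that unitary positive energy $\Vir_c$-modules exponentiate to holomorphic $*$-representations of $\tAnn_c$ by bounded operators. We replace their hypotheses by a necessary and sufficient one. Call a $\Vir_c$-module $W$ \emph{graded} if it is the direct sum of the generalised eigenspaces $W_\lambda$ of $L_0$. These may have any dimension, and may contain Jordan blocks of unbounded size. Put
\[
R(W)=\inf\big\{R\ge0\;:\;\Re\lambda\ge-R\text{ and }|\Im\lambda|\le R\text{ whenever }W_\lambda\neq0\big\}\in[0,\infty].
\]
We prove three theorems.

\begin{thmalpha}\label{A}
A graded $\Vir_c$-module $W$ exponentiates to a holomorphic representation $\pi$ of $\tAnn_c$ by bounded operators on some Hilbert space completion of $W$ if and only if $R(W)<\infty$. The completion can then be chosen so that
\begin{equation}\label{eq:bound}
\Big\|\pi\Big(\prod_{1\ge t\ge0}\Exp(X(t)dt)\Big)\Big\|\le\exp\Big(K\int_0^1\|X(t)\|_2\,dt\Big)
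\end{equation}
for all inward paths, with $K=C(1+|c|+R(W))$ and $C$ an absolute constant.

If $W\ne0$, no Hilbert space completion satisfies \eqref{eq:bound} with $K<\max(R(W),|c|/72)$. If also $c\neq0$, none satisfies it with $\|\cdot\|_2$ replaced by $\|\cdot\|_\sigma$ for some $\sigma<2$.
\end{thmalpha}

\begin{thmalpha}\label{B}
Let $W$ be a graded $\Vir_c$-module with $R(W)<\infty$ and all $W_\lambda$ finite dimensional. Let $(\cdot,\cdot)$ be a nondegenerate Hermitian form on $W$ with $(L_nu,v)=(u,L_{-n}v)$. Then the completion in Theorem~\ref{A} can be chosen so that $(u,v)=\ip{Ju,v}$ for a self-adjoint unitary $J$, and $(\pi(A)u,v)=(u,\pi(A^\dagger)v)$ for all $A\in\tAnn_c$.
\end{thmalpha}

\begin{thmalpha}\label{C}
Every smooth path of inward vector fields exponentiates to an annulus.
\end{thmalpha}

Theorem~\ref{A} covers the non-unitary minimal models, logarithmic modules, and Verma modules with complex parameters. For a positive definite form one has $J=1$ in Theorem~\ref{B}, which then reduces to the theorem of \cite{HT25}. In general the completion depends on choices. Theorem~\ref{C} is \cite[Conj.~1.4]{HT24}. It shows that the evolution operator of every inward path is the operator of an annulus, and that the extra hypothesis of \cite[Prop.~5.8]{HT25} always holds. We prove Theorem~\ref{C} in Section~\ref{sec:exp}, Theorem~\ref{A} in Sections~\ref{sec:op}--\ref{sec:rep}, and Theorem~\ref{B} in Section~\ref{sec:krein}.

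Unitary modules were integrated to $\Diff(S^1)$ by Goodman and Wallach \cite{GW85}, and to annuli with disjoint boundary circles by Neretin \cite{Ner90}. The free field methods of these works also reach non-unitary highest weights (see \cite[Ch.~VII]{Ner96}), but diffeomorphisms are then in general unbounded for the Fock norm. The recent extensions to super-annuli \cite{Ner26} and to annuli with point insertions \cite{HT26} concern unitary modules.

Our passage from an energy inequality to a representation follows the scheme of \cite{HT25}. The main work is to find an inner product for which such an inequality holds. We realise $W$ by vector-valued polynomials on the space of univalent functions, in the manner of Kirillov and Yuriev \cite{KY88}, and integrate against Werner's measure on loops \cite{Wer08}. The classical distortion theorems then show that the action on $W$ differs by bounded operators from a unitary action of central charge $26$.

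The problem of unitarising the Kirillov--Yuriev action by a measure goes back to Airault and Malliavin \cite{AM01}. Variational formulas for loop measures were developed in \cite{CP14,GQW24}, and the integration by parts formula with central charge $26$ is due to Baverez and Jego \cite[Thm.~1.2]{BJ25}. Proposition~\ref{prop:26} is a version of their result, which we prove directly in the form that we need.

\section{The semigroup of annuli}\label{sec:ann}

In this section we collect what we use from \cite{HT24} and \cite[\S2, \S6]{HT25}.

An annulus is a set $A=\overline{\Int\gamma_{out}}\setminus\Int\gamma_{in}$, together with the positively oriented smooth Jordan curves $\gamma_{in},\gamma_{out}:S^1\to\C$, where $\Int\gamma_{in}\subseteq\Int\gamma_{out}$. Isomorphism classes of annuli form a semigroup $\Ann$ under conformal welding. A \emph{framing} of $A$ is a smooth surjection $h:S^1\times[0,1]\to A$ such that each $h(\cdot,t)$ is an embedding, $h(\cdot,0)=\gamma_{in}$, $h(\cdot,1)=\gamma_{out}$, and the vector fields
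\[
X(t)=-(h_t/h_\theta)\,\partial_\theta
\]
are inward. As $\partial_\theta=iL_0$, the last condition reads $\Im(-h_t/h_\theta)\ge0$. It is the sign condition on the Jacobian of $h$. A path $X$ \emph{exponentiates to an annulus} if it comes from a framing in this way.

For every $c\in\C$, the elements of $\tAnn_c$ are classes of triples $(A,h,z)$ with $h$ a framing of $A$ and $z\in\C^\times$. If $(h^\sigma)_{\sigma\in[0,1]}$ is a smooth family of framings of $A$ and $Y=-(h_\sigma/h_\theta)\partial_\theta$, one identifies
\begin{equation}\label{eq:rel}
(A,h^1,z)\sim\Big(A,\,h^0,\,z\exp\iint\omega(X,Y)\,dt\,d\sigma\Big).
\end{equation}
(We orient homotopies as in \cite[Lem.~5.3]{HT25}.) The class of $(A,h,z)$ is written $z\prod_{1\ge t\ge0}\Exp(X(t)dt)$. To multiply two elements, one makes the framings stationary near their ends and concatenates the paths. For real $c$ there is an involution $\dagger$, which replaces $z$ by $\bar z$ and $X(t)$ by $X(1-t)^\dagger$, where $X^\dagger=\sum\bar x_nL_{-n}$.

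The semigroup $\tAnn_c$ has a topology and a class of holomorphic families parametrised by finite dimensional complex manifolds. We need two of their properties, which are those used in \cite[Lems.~6.2, 6.3]{HT25}; see \cite[Props.~4.20, 5.5, Thm.~5.13]{HT24}.
\begin{itemize}
\item[(F1)] Near each point of $\tAnn_c$ there are representatives for which $z\in\C^\times$ and $X\in C([0,1],\cX)$ vary continuously.
\item[(F2)] A holomorphic family locally has representatives for which $z$ and $X$ vary holomorphically.
\end{itemize}

\begin{defn}
A representation $\pi:\tAnn_c\to\cB(\cH)$, with $\C^\times$ acting by scalar multiplication, is \emph{holomorphic} if it is strongly continuous and sends holomorphic families to holomorphic functions. A $\Vir_c$-module $W$, dense in $\cH$, \emph{exponentiates} to $\pi$ if its action extends to an action of $\cX$ on a $\pi$-invariant subspace containing $W$, and if for every $w$ in that subspace and every inward path $X$, the function $w(t)=\pi\big(\prod_{t\ge\tau\ge0}\Exp(X(\tau)d\tau)\big)w$ satisfies $w(0)=w$ and $w'(t)=X(t)w(t)$.
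\end{defn}

\section{Time-ordered exponentials of vector fields}\label{sec:exp}

Here we prove Theorem~\ref{C}. We identify an inward path with its coefficient of $\partial_\theta$, a smooth function $X=a+ib$ on $S^1\times[0,1]$ with $b\ge0$. The equation $h_t+Xh_\theta=0$ is elliptic only where $b>0$, so we need estimates that do not depend on a lower bound for $b$. We get them by treating positive and negative frequencies in opposite directions of time, as in the local solvability theory of Nirenberg and Treves \cite{NT70}.

Let $P_+$ be the projection of $L^2(S^1)$ onto the frequencies $n>0$, and let $P_-=1-P_+$.

\begin{lem}\label{lem:apriori}
Let $u$ be smooth on $S^1\times[0,1]$, with $P_-u(0)=0$ and $P_+u(1)=0$. Put $F=u_t+Xu_\theta$. For every integer $s\ge1$,
\[
\sup_t\|u(t)\|_{H^s}\le C_s\sup_t\|F(t)\|_{H^s},
\]
where $C_s$ depends only on $s$ and on upper bounds for $X$ and its $\theta$-derivatives.
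\end{lem}

\begin{proof}
With $D=-i\partial_\theta$ the equation is $u_t=(b-ia)Du+F$. Put $M=\sup_t\|u\|_{L^2}$ and $\Phi=\sup_t\|F\|_{H^1}$. The function $E(t)=\ip{Du,u}$ satisfies
\[
E'=2\ip{bDu,Du}+2\Re\ip{DF,u},\qquad E(0)\ge\|u(0)\|^2,\qquad E(1)\le0.
\]
Therefore $\|u(0)\|^2+2\int_0^1\ip{bDu,Du}\,dt\le2\Phi M$. We also have
\[
\tfrac d{dt}\|u\|^2\le\ip{bDu,Du}+\ip{(b+a_\theta)u,u}+2\Phi M.
\]
Gr\"onwall's inequality gives $M^2\le C\Phi M$, so $M\le C\Phi$.

For the higher norms, let $B\ge0$ be the harmonic extension of $b(\cdot,t)$ to the unit disc $\D$. If $v$ is holomorphic on $\D$ and smooth up to the boundary, Green's formula gives
\[
2\Re\oint b\,\bar v\,Dv=\oint b\,\partial_r|v|^2=\iint_\D B\,\Delta|v|^2+\oint|v|^2\partial_rB\ge-C\oint|v|^2.
\]
Apply this to $v$ or to $\bar v$, and use $2\Re\ip{-iaDv,v}=\ip{a_\theta v,v}$. The result is
\[
\mp\Re\ip{(b-ia)Dv,v}\le C\|v\|^2\qquad\text{if }v=P_\pm v.
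\]
We use this with $v=D^ju_\pm$, where $u_\pm=P_\pm u$ and $0\le j\le s$. The differential operator $[D^j,b-ia]D$ has order at most $j$. The operators $P_\pm(b-ia)DP_\mp$ are bounded from $L^2$ to $H^s$, because their $(m,n)$ matrix entry is $n$ times a Fourier coefficient of $b-ia$ of index $\pm(|m|+|n|)$. Hence
\[
\mp\tfrac d{dt}\|u_\pm\|_{H^s}^2\le C\big(\|u_\pm\|_{H^s}^2+M^2+\|F\|_{H^s}^2\big).
\]
Now apply Gr\"onwall's inequality to $u_-$ forwards from $t=0$, and to $u_+$ backwards from $t=1$.
\end{proof}

\begin{lem}\label{lem:continuum}
A continuous, locally injective function $\tau:Z\to\R$ on a compact connected metric space is injective.
\end{lem}

\begin{proof}
Suppose that $Z$ is not a point. Let $p\in Z$, and let $V\ne Z$ be a closed ball about $p$ that $\tau$ embeds in $\R$. By the boundary bumping lemma, every component of $V$ meets $\partial V$. So the components that come close to $p$ are mapped to disjoint intervals of length bounded below, and there are only finitely many of them. Thus $p$ has a neighbourhood homeomorphic to an interval, and $Z$ is an arc or a circle. A continuous locally injective function is strictly monotone on an arc, and does not exist on a circle.
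\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
View $S^1\times[0,1]$ as a subset of the Riemann sphere through $z=e^{t+i\theta}$. For $0<\epsilon\le1$, the elliptic operator $\partial_t+(X+i\epsilon)\partial_\theta$ defines a complex structure on this cylinder, smooth up to the boundary. Weld on the discs $|z|\le1$ and $|z|\ge e$ and uniformise \cite[\S\S2--3]{HT24}. We obtain an orientation preserving homeomorphism $h^\epsilon$ of the sphere fixing $0,1,\infty$. It is a smooth embedding on each of the three closed pieces, it is holomorphic on the two discs, and $h^\epsilon_t+(X+i\epsilon)h^\epsilon_\theta=0$ on the cylinder.

The function $h^\epsilon_\theta/(ih^\epsilon)$ is continuous and nowhere zero on the sphere. On the discs it is the holomorphic function $z(h^\epsilon)'/h^\epsilon$. Let $u^\epsilon$ be its logarithm vanishing at $z=0$. On the cylinder, $u^\epsilon$ satisfies the boundary conditions of Lemma~\ref{lem:apriori}, and
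\[
u^\epsilon_t+(X+i\epsilon)u^\epsilon_\theta=-X_\theta.
\]
The lemma bounds all $\theta$-derivatives of $u^\epsilon$ uniformly in $\epsilon$, and the equation then bounds the remaining derivatives. We have $\partial_\theta\log h^\epsilon=ie^{u^\epsilon}$ and $\partial_t\log h^\epsilon=-i(X+i\epsilon)e^{u^\epsilon}$. So along some sequence $\epsilon\to0$, the $h^\epsilon$ converge in $C^\infty$ to a map $h:S^1\times[0,1]\to\C^\times$ with
\[
h_t+Xh_\theta=0,\qquad h_\theta\ne0.
\]
By the maximum principle for $h^\epsilon$ and $1/h^\epsilon$, the convergence is uniform on the whole sphere. By Hurwitz's theorem, the limit $h$ is injective on each open disc.

We claim that each $\gamma_t=h(\cdot,t)$ is injective. Let $Z=h^{-1}(y)$ be a fibre that meets the cylinder. Let $B_\epsilon$ be the closed spherical disc about $y$ whose radius is the uniform distance from $h^\epsilon$ to $h$. The connected sets $(h^\epsilon)^{-1}(B_\epsilon)$ contain $Z$, and eventually lie in any given neighbourhood of $Z$. Hence $Z$ is connected. It avoids the open discs, as a point of $Z$ there would be isolated. Since $h_\theta\ne0$, the coordinate $t$ is locally injective on $Z$. By Lemma~\ref{lem:continuum} it is injective on $Z$, which proves the claim.

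Winding numbers pass to the limit, so the Jordan curves $\gamma_t$ are positively oriented and their interiors increase with $t$. Thus $h$ maps the cylinder into $A=\overline{\Int\gamma_1}\setminus\Int\gamma_0$. It is onto, because $\gamma_0$ and $\gamma_1$ have different winding numbers about any point of $A$ lying on neither curve. So $h$ is a framing of $A$ whose path is $X$.
\end{proof}

\section{Time-ordered exponentials of operators}\label{sec:op}

In this section we isolate a property of an inner product that allows the equation $w'=X(t)w$ to be solved. Let $W$ be a graded $\Vir_c$-module with $R=R(W)<\infty$. Define operators $N$ and $Q$ by
\[
N|_{W_\lambda}=L_0-\lambda,\qquad Q|_{W_\lambda}=Q_\lambda:=1+R+\Re\lambda.
\]
Then $Q_\lambda\ge1$ whenever $W_\lambda\neq0$, and $L_nW_\lambda\subseteq W_{\lambda-n}$. The operator $N$ is locally nilpotent and commutes with every $L_n$. Inner products are linear in the first variable.

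\begin{defn}
An inner product on $W$ is \emph{$K$-tame} if the $W_\lambda$ are mutually orthogonal, $\|N\|\le1$, and
\begin{equation}\label{eq:QEI}
\Re\ip{Xw,w}\le K\|X\|_2\|w\|^2\qquad\text{for all inward $X$ and all $w\in W$.}
\end{equation}
Here $\ip{Xw,w}$ stands for the finite sum $\sum x_n\ip{L_nw,w}$.
\end{defn}

Testing \eqref{eq:QEI} on eigenvectors of $L_0$, with $X=-L_0$ and $X=\pm iL_0$, shows that $K\ge R$. Fix a $K$-tame inner product. For $s\in\Z$, let $\cH_s$ be the completion of $W$ for the norm $\|Q^sw\|$. Put $\cH=\cH_0$ and $\cH_\infty=\bigcap_s\cH_s$.

\begin{lem}\label{lem:energy}
For all $n$ and all $\lambda$ with $W_\lambda\neq0$,
\begin{equation}\label{eq:energy}
\|L_n|_{W_\lambda}\|\le2Q_\lambda+(4K+1)(1+|n|)^2.
\end{equation}
For each $s\in\Z$ there is a continuous seminorm $p_s$ on $\cX$ such that, for $w\in\cH_{s+1}$,
\[
\|Xw\|_{\cH_s}\le p_s(X)\|w\|_{\cH_{s+1}},\qquad\text{and}\qquad\Re\ip{Xw,w}_{\cH_s}\le p_s(X)\|w\|_{\cH_s}^2\ \text{ if $X$ is inward.}
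\]
\end{lem}

\begin{proof}
For $n=0$ we have $\|L_0|_{W_\lambda}\|\le|\lambda|+1\le Q_\lambda+2R$. For $n\ne0$, take unit vectors $u\in W_\lambda$ and $v\in W_{\lambda-n}$. Apply \eqref{eq:QEI} to $w=u+v$ and to the inward fields $\zeta L_n-L_0$ with $|\zeta|=1$. This gives
\[
|\ip{L_nu,v}|\le2\Re\lambda-n+2+4K(1+|n|)^2,
\]
and \eqref{eq:energy} follows.

On $W_\lambda$ we have $Q^sL_nQ^{-s}=\varrho^sL_n$, where $\varrho=1-n/Q_\lambda$. If $L_nW_\lambda\ne0$, then $(1+|n|)^{-1}\le\varrho\le1+|n|$, so $|\varrho^s-1|\le|s|(1+|n|)^{|s|+2}/Q_\lambda$. By \eqref{eq:energy}, the operators $L_nQ^{-1}$ and $Q^sL_nQ^{-s}-L_n$ are bounded on $\cH$, with norms of polynomial growth in $n$. Summing over $n$ and using \eqref{eq:QEI} gives both inequalities.
\end{proof}

By continuity, $XY-YX=[X,Y]+\omega(X,Y)$ on $\cH_\infty$ for all $X,Y\in\cX$.

\begin{prop}\label{prop:evol}
Let $X$ be a continuous inward path. There is a unique family of operators $U_X(t,t')$, $0\le t'\le t\le1$, bounded and strongly continuous on every $\cH_s$, such that $U_X(t,t)=1$ and
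\[
\partial_tU_X(t,t')w=X(t)U_X(t,t')w,\qquad\partial_{t'}U_X(t,t')w=-U_X(t,t')X(t')w
\]
in every $\cH_s$, for $w\in\cH_\infty$. It satisfies $U_X(t,t')U_X(t',t'')=U_X(t,t'')$ and
\begin{equation}\label{eq:Ubound}
\|U_X(t,t')\|_{\cB(\cH)}\le e^{K\int_{t'}^t\|X\|_2},\qquad\|U_X(t,t')\|_{\cB(\cH_s)}\le e^{\int_{t'}^tp_s(X)}.
\end{equation}
For a second inward path $X'$ and $w\in\cH_\infty$,
\begin{equation}\label{eq:duhamel}
U_{X'}(t,t')w-U_X(t,t')w=\int_{t'}^tU_{X'}(t,\tau)\big(X'(\tau)-X(\tau)\big)U_X(\tau,t')w\,d\tau.
\end{equation}
\end{prop}

\begin{proof}
Let $P_m$ be the spectral projection of $Q$ for $[1,m]$. The operators $X_m(t)=P_mX(t)P_m$ are bounded on $\cH_s$ and norm continuous in $t$, so they have a propagator $U_m$. It obeys \eqref{eq:Ubound}, by \eqref{eq:QEI}, Lemma~\ref{lem:energy} and Gr\"onwall's inequality.

As a map $\cH_{s+2}\to\cH_s$, the operator $X-X_m=(1-P_m)X+P_mX(1-P_m)$ has norm $O(1/m)$. Duhamel's formula for bounded generators therefore shows that $U_m$ is Cauchy in $\cB(\cH_{s+2},\cH_s)$, uniformly in $t$ and $t'$. By the uniform bounds, it converges strongly on each $\cH_s$, again uniformly in $t$ and $t'$. The two differential equations pass to the limit in integrated form.

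Differentiating $U_{X'}(t,\tau)U_X(\tau,t')w$ in $\tau$ gives \eqref{eq:duhamel}. The same computation with $X'=X$ gives uniqueness and the composition law.
\end{proof}

By \eqref{eq:Ubound} and \eqref{eq:duhamel}, the operator $U_X(t,t')\in\cB(\cH_1,\cH_0)$ depends norm continuously on $X\in C([0,1],\cX)$, uniformly in $t$ and $t'$. We may thus pass to the limit in the difference quotients given by \eqref{eq:duhamel}. If a family of inward paths $X^\sigma$ is differentiable in a real or complex parameter $\sigma$, we find
\begin{equation}\label{eq:derivative}
\partial_\sigma U_{X^\sigma}(1,0)w=\int_0^1U_{X^\sigma}(1,t)\,\partial_\sigma X^\sigma(t)\,U_{X^\sigma}(t,0)w\,dt\qquad(w\in\cH_\infty).
\end{equation}

\section{Univalent functions and random loops}\label{sec:loops}

The aim of this section is to write the inner products of a family of unitary modules as integrals over univalent functions.

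Let $\cP=\C[a_2,a_3,\dots]$, graded by $\deg a_j=j-1$, and let $f(z)=z+a_2z^2+\dots\in\cP[[z]]$. Write $Sf$ for its Schwarzian derivative, and $[z^m]$ for the coefficient of $z^m$. For $n,k\in\Z$ put
\[
\phi_{n,k}=[z^{-n}]\Big(\frac{zf'}{f}\Big)^2f^k,\qquad\alpha_n=\phi_{n,0},\qquad\beta_n=\tfrac1{12}[z^{-n}]\,z^2Sf.
\]
Then $\phi_{n,k}=0$ for $k>-n$, and a change of variable in the residue gives $z^{n+1}f'=\sum_k\phi_{n,k}f^{1-k}$. Define derivations $\xi_n$ of $\cP$ by their effect on the coefficients of $f$:
\begin{equation}\label{eq:xi}
\xi_nf=\sum_{k<0}\phi_{n,k}f^{1-k}=z^{n+1}f'-\sum_{k\ge0}\phi_{n,k}f^{1-k}.
\end{equation}
In particular $\xi_nf=z^{n+1}f'$ for $n>0$, and $\xi_0f=zf'-f$, so that $\xi_0$ is the degree operator.

Let $W$ be graded with $R(W)<\infty$. There are unique $v_n\in\cP$, homogeneous of degree $n$, with $f=\exp(\sum_{n>0}v_nz^{n+1}\partial_z)z$. The operator $\Gamma(f)=\exp(\sum_{n>0}v_nL_n)$ is defined on $\cP\otimes W$, since the series is finite on each vector. The same definition applies over any commutative coefficient algebra. We use two standard rules for these changes of coordinate \cite{Hua97}, \cite[\S6.3, \S8.2]{FBZ04}:
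\begin{equation}\label{eq:coord}
\Gamma(g\circ f)=\Gamma(g)\Gamma(f),\qquad\Gamma(f)L_n\Gamma(f)^{-1}=\sum_k\phi_{n,k}L_{-k}+c\beta_n.
\end{equation}
The second is the transformation law $\Gamma(f)T(z)\Gamma(f)^{-1}=f'(z)^2T(f(z))+\frac c{12}Sf(z)$ of $T(z)=\sum L_nz^{-n-2}$, written in modes.

\begin{lem}\label{lem:model}
The map $W\to\cP\otimes W$, $w\mapsto F_w=\Gamma(f)w$, is injective, and
\begin{equation}\label{eq:model}
F_{L_nw}=\Big(\xi_n+\alpha_nL_0+c\beta_n+\sum_{k\ge1}\phi_{n,k}L_{-k}\Big)F_w.
\end{equation}
\end{lem}

\begin{proof}
Setting all $a_j=0$ recovers $w$ from $F_w$. Over $\cP[\epsilon]/(\epsilon^2)$ we have $f+\epsilon\xi_nf=g\circ f$, with $g(y)=y+\epsilon\sum_{k<0}\phi_{n,k}y^{1-k}$. The first rule in \eqref{eq:coord} gives $\xi_nF_w=\sum_{k<0}\phi_{n,k}L_{-k}F_w$. The second rule then gives \eqref{eq:model}.
\end{proof}

\begin{lem}[\cite{KY88}]\label{lem:KY}
For $\lambda\in\C$, the operators $\xi_n+\lambda\alpha_n+c\beta_n$ make $\cP$ a $\Vir_c$-module $\cP_{c,\lambda}$. Every nonzero submodule of $\cP_{c,\lambda}$ contains $1$.
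\end{lem}

\begin{proof}
Let $W$ be the contragredient of the Verma module $M(c,\lambda)$, and let $\ell$ be evaluation on the generator of $M(c,\lambda)$. Then $\ell L_0=\lambda\ell$, and $\ell L_{-k}=0$ for $k\ge1$. By \eqref{eq:model}, the map $w\mapsto\ell(F_w)$ intertwines $L_n$ with the stated operators. Every nonzero submodule of $W$ contains the line $W_\lambda$, which is mapped onto the constants. So the map is injective. It is bijective because the graded dimensions agree.
\end{proof}

We now turn to the measure. By \cite[Thm.~1, Prop.~3]{Wer08}, there is a measure $\mu$ on Jordan curves in $\C$ with the following properties.
\begin{itemize}
\item A conformal bijection $\Omega\to\Omega'$ between plane domains, not necessarily simply connected, carries the restriction of $\mu$ to curves in $\Omega$ to its restriction to curves in $\Omega'$.
\item For $0<\rho<\rho'$, the curves that surround $0$ and lie in $\rho'\D$ but not in $\rho\D$ have mass $\log(\rho'/\rho)$.
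\end{itemize}
Let $\cL$ be the set of Jordan curves surrounding $0$. For $\gamma\in\cL$, let $g:\D\to\Int\gamma$ be the Riemann map with $g(0)=0$ and $r:=g'(0)>0$. Setting $f=g/r$, we regard $r$ and the elements of $\cP$ as functions on $\cL$. They are measurable by the Carath\'eodory kernel theorem, as is the logarithmic capacity.

Let $\nu$ be the restriction of $\mu$ to the curves in $\cL$ whose capacity lies in $[1,2]$. The diameter of a continuum is at most four times its capacity, so such a curve has $|g|\le8$. It does not lie in $\frac12\D$. Hence $\nu$ is finite. It is nonzero by the scale invariance of $\mu$, and it is invariant under rotations.

\begin{lem}\label{lem:distortion}
On curves of capacity at most $2$ we have, for $n\in\Z$ and $k\ge0$,
\[
|r^k\phi_{n,k}|\le4e\,8^k(1+|n|)^2,\qquad|\beta_n|\le\tfrac e2(1+|n|)^2.
\]
\end{lem}

\begin{proof}
Only $n<0$ needs an argument. The distortion theorem and the Kraus--Nehari inequality \cite{Dur83} give $|zf'/f|\le2/(1-|z|)$ and $|Sf|\le6/(1-|z|)^2$. Also $|rf|\le8$. Apply Cauchy's estimate on the circle $|z|=|n|/(1+|n|)$.
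\end{proof}

Fix $k\ge1$, $\zeta\in\C$ and $\delta>0$. Let $\Psi_t$ be the flow of a smooth vector field on the $y$-plane that vanishes near $0$ and is given by $\dot y=\zeta y^{1-k}$ for $|y|\ge\delta$. The next lemma is the classical variation formula of Schiffer and Goluzin.

\begin{lem}\label{lem:variation}
Let $\gamma\in\cL$ lie in $\{|y|>2\delta\}$, and write $\zeta g^{1-k}/(zg')=\sum_{j\ge-k}m_jz^j$. The Riemann map $g_t$ of $\Psi_t(\gamma)$ satisfies, locally uniformly in $\D$,
\begin{equation}\label{eq:variation}
\tfrac d{dt}\big|_{t=0}\,g_t=zg'\Big(\Re m_0+\sum_{j\ge1}(m_j+\overline{m_{-j}})z^j\Big).
\end{equation}
\end{lem}

\begin{proof}
For small $t$, the Beltrami coefficient of $\Psi_t\circ g$ is supported in a fixed compact subset of $\D\setminus\{0\}$, and is smooth in $t$. Extend it by reflection in $S^1$. Let $\chi_t$ be the solution of the Beltrami equation that preserves $\D$ and has $\chi_t(0)=0$ and $\chi_t'(0)>0$. By \cite{AB60}, $\chi_t=\id+t\dot\chi+o(t)$ locally uniformly. The function $\dot\chi/z$ is holomorphic near $S^1$ and purely imaginary on $S^1$.

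We have $g_t=\Psi_t\circ g\circ\chi_t^{-1}$. So $g_t$ is differentiable at $t=0$, uniformly on each circle close to $S^1$, and hence inside that circle. On these circles
\[
\dot g/(zg')=\sum_jm_jz^j-\dot\chi/z.
\]
The left side is holomorphic in $\D$ and real at $0$. This forces $\dot\chi/z=i\Im m_0+\sum_{j\ge1}(m_{-j}z^{-j}-\overline{m_{-j}}z^j)$, which gives \eqref{eq:variation}.
\end{proof}

Let $\cA$ be the algebra of functions on $\cL$ spanned by the $r^\sigma p\bar q$, with $\sigma\ge0$ and $p,q\in\cP$. Each of them is bounded on curves of capacity at most $2$. Every $m_j$ is $\zeta r^{-k}$ times an element of $\cP$. So by \eqref{eq:variation}, the derivative of $G\in\cA$ along $\Psi_t$ has the form
\[
r^{-k}\big(\zeta\,D_kG+\bar\zeta\,\bar D_kG\big).
\]
Here $D_k$ and $\bar D_k$ are derivations of $\cA$ that do not depend on $\zeta$ or $\delta$, and $D_k\bar G=\overline{\bar D_kG}$. Moreover $D_k\log r:=r^{-1}D_kr$ lies in $\cP$.

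\begin{lem}\label{lem:ibp}
For $G\in\cA$ we have $\int D_kG\,d\nu=-k\int(D_k\log r)\,G\,d\nu$.
\end{lem}

\begin{proof}
Let $\psi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $G_\delta=\psi(r/(16\delta))\,r^kG$. By Koebe's one-quarter theorem, $G_\delta$ is supported on curves in $\{|y|\ge4\delta\}$. For small $t$, the flow moves points by less than $\delta$. Then $\Psi_t$ is conformal on $\{|y|>2\delta\}$, and it preserves the capacity of curves of $\cL$ in that region, since $\Psi_t(y)=y+O(1)$ at infinity. The invariance of $\mu$ gives $\int G_\delta\circ\Psi_t\,d\nu=\int G_\delta\,d\nu$.

By Lemma~\ref{lem:variation} and the flow property, the $t$-derivative of $G_\delta\circ\Psi_t$ exists and is uniformly bounded for small $t$. We may therefore differentiate under the integral. As $\zeta$ is arbitrary, $\int r^{-k}D_kG_\delta\,d\nu=0$. This integrand is bounded uniformly in $\delta$, and tends pointwise to $D_kG+k(D_k\log r)G$ as $\delta\to0$.
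\end{proof}

\begin{prop}[cf.\ {\cite[Thm.~1.2]{BJ25}}]\label{prop:26}
For real $\lambda\ge1$, the form $\ip{p,q}_\lambda=\int r^{2\lambda-2}p\bar q\,d\nu$ is an inner product for which $\cP_{26,\lambda}$ is unitary.
\end{prop}

\begin{proof}
By rotation invariance, homogeneous polynomials of different degrees are orthogonal. The elements $L_{\pm1},L_{\pm2}$ generate the Virasoro algebra, so it is enough to show that $L_n$ and $L_{-n}$ are adjoint for $n=1,2$.

Put $\Delta_n=\sum_{k=1}^n\phi_{-n,k}D_k$ and $\bar\Delta_n=\sum_{k=1}^n\overline{\phi_{-n,k}}\,\bar D_k$. By \eqref{eq:xi},
\[
\sum_{k=1}^n\phi_{-n,k}\frac{f^{1-k}}{zf'}=z^{-n}-\frac{\alpha_{-n}f+\xi_{-n}f}{zf'}.
\]
This series has polar part $z^{-n}$ and constant term $-\alpha_{-n}$. So \eqref{eq:variation} gives
\[
\Delta_ng=r\big(\tfrac12\alpha_{-n}zf'-\alpha_{-n}f-\xi_{-n}f\big),\qquad\bar\Delta_ng=rzf'\big(z^n-\tfrac12\overline{\alpha_{-n}}\big).
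\]
Since $g=rf$, it follows that for $p,q\in\cP$
\begin{equation}\label{eq:Delta}
\Delta_n\log r=-\tfrac12\alpha_{-n},\qquad\Delta_np=-\xi_{-n}p+\tfrac12\alpha_{-n}\xi_0p,\qquad\Delta_n\bar q=\overline{\xi_nq}-\tfrac12\alpha_{-n}\overline{\xi_0q}.
\end{equation}

From the definitions, $\Delta_1=D_1$, $\Delta_2=D_2+3a_2D_1$, and
\[
\alpha_{-1}=2a_2,\quad\alpha_{-2}=4a_3-a_2^2,\quad\beta_{-1}=0,\quad\beta_{-2}=\tfrac12(a_3-a_2^2),\quad\xi_{-1}a_2=3a_3-2a_2^2.
\]
Then \eqref{eq:Delta} yields $D_1\log r=-a_2$, $2D_2\log r=7a_2^2-4a_3$ and $D_1a_2=3a_2^2-3a_3$. Lemma~\ref{lem:ibp} gives $\int\Delta_1G\,d\nu=\int a_2G\,d\nu$ and
\[
\int\Delta_2G\,d\nu=\int\big(-2D_2\log r+3a_2^2-3D_1a_2\big)G\,d\nu=\int13(a_3-a_2^2)\,G\,d\nu.
\]
In both cases,
\begin{equation}\label{eq:div}
\int\Delta_nG\,d\nu=\int\big((1-\tfrac n2)\alpha_{-n}+26\beta_{-n}\big)G\,d\nu.
\end{equation}

Take $G=r^{2\lambda-2}p\bar q$, with $p,q$ homogeneous and $\deg q=\deg p+n$. By \eqref{eq:Delta}, the left side of \eqref{eq:div} is $\ip{p,\xi_nq}_\lambda-\ip{(\xi_{-n}+(\lambda-1+\frac n2)\alpha_{-n})p,q}_\lambda$. Therefore
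\[
\ip{p,\xi_nq}_\lambda=\ip{(\xi_{-n}+\lambda\alpha_{-n}+26\beta_{-n})p,q}_\lambda.
\]
As $\alpha_n=\beta_n=0$ for $n>0$, this is the required identity. Finally, the null space of the form is a submodule that does not contain $1$, so it is zero by Lemma~\ref{lem:KY}.
\end{proof}

\section{Estimates for non-unitary modules}\label{sec:tame}

We now construct tame inner products. The unitary input is the quantum energy inequality of Fewster and Hollands \cite[Thm.~4.1]{FH05}, in the circle version of \cite[\S4]{HT25}. Let $X$ be inward and put $b=-\Re\sum x_ne^{in\theta}\ge0$. Then in every unitary positive energy module, $\Re\ip{Xw,w}\le C_c\|\partial_\theta\sqrt b\|_{L^2}^2\|w\|^2$, where $C_c$ depends only on the central charge. Taylor's theorem gives $b_\theta^2\le2\|b_{\theta\theta}\|_\infty b$. Hence there is an absolute constant $K_0$ such that $\ip{\cdot,\cdot}_\lambda$ is $K_0$-tame on $\cP_{26,\lambda}$ for every $\lambda\ge1$.

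We first treat modules of countable dimension, starting from an auxiliary inner product in which the raising operators are small.

\begin{lem}\label{lem:aux}
A graded module $W$ of countable dimension has an inner product, with norm $|\cdot|$, such that the $W_\lambda$ are orthogonal, $|Nw|\le|w|$, and $|L_{-k}w|\le16^{-k}|w|$ for all $k\ge1$.
\end{lem}

\begin{proof}
Let $e_1,e_2,\dots$ be a homogeneous basis with coordinate functionals $\ell_1,\ell_2,\dots$. Put
\[
|w|_i^2=\sum_{m,l\ge0}\ \sum_{k_1,\dots,k_l\ge1}16^{2(k_1+\dots+k_l)}\,\big|\ell_i(N^mL_{-k_1}\cdots L_{-k_l}w)\big|^2.
\]
The sum is finite for each $w$, because $\ell_i$ is homogeneous and $N$ is locally nilpotent. Each of these seminorms has the three stated properties, and $|w|_i\ge|\ell_i(w)|$. Choose $\epsilon_i>0$ with $\epsilon_i|e_j|_i^2\le2^{-i}$ for $j\le i$, and set $|w|^2=\sum_i\epsilon_i|w|_i^2$.
\end{proof}

\begin{prop}\label{prop:countable}
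Let $W$ be graded of countable dimension, with $R=R(W)<\infty$. Then
\[
\|w\|^2=\int\big|r^{Q-1}\Gamma(f)w\big|^2\,d\nu
\]
defines a $K$-tame inner product, with $K=K_0+e\big(8R+12+\tfrac12|c-26|\big)$.
\end{prop}

\begin{proof}
Give $\cP\otimes W$ the norm $\|F\|^2=\int|r^{Q-1}F|^2d\nu$, so that $\|w\|=\|F_w\|$. It is the orthogonal sum of the spaces $(\cP,\ip{\cdot,\cdot}_{Q_\lambda})\otimes(W_\lambda,|\cdot|)$. Since $w\mapsto F_w$ is injective, we get an inner product on $W$. If $w\in W_\lambda$, then $F_w\in\bigoplus_d\cP_d\otimes W_{\lambda-d}$, where $\cP_d$ is the part of degree $d$. So the $W_\lambda$ are orthogonal. Also $\|N\|\le1$, because $F_{Nw}=NF_w$.

By Proposition~\ref{prop:26}, the operators $L_n^{u}=\xi_n+\alpha_nQ+26\beta_n$ make $\cP\otimes W$ an orthogonal sum of copies of the unitary modules $\cP_{26,Q_\lambda}$. They satisfy \eqref{eq:QEI} with constant $K_0$. By \eqref{eq:model}, $F_{L_nw}=(L_n^u+B_n)F_w$, where
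\[
B_n=\alpha_n(L_0-Q)+(c-26)\beta_n+\sum_{k\ge1}\phi_{n,k}L_{-k}.
\]
The operator $B_n$ involves no derivatives, so we can estimate it separately for each curve. For the norm $|\cdot|$, the operator $L_0-Q$ is bounded by $2R+2$. Moreover $r^{Q-1}L_{-k}=r^kL_{-k}r^{Q-1}$. Lemmas~\ref{lem:distortion} and~\ref{lem:aux} now give
\[
\|B_n\|\le\Big(4e(2R+2)+\tfrac e2|c-26|+4e\sum_{k\ge1}8^k16^{-k}\Big)(1+|n|)^2=(K-K_0)(1+|n|)^2.
\]
Summing against $|x_n|$ proves \eqref{eq:QEI}.
\end{proof}

The constant depends only on $c$ and $R$, which lets us remove the restriction on the dimension. We use the theorem of Feigin and Fuchs \cite{FF90}: in a Verma module, a singular vector of given weight is unique up to a scalar, and every submodule is generated by at most two singular vectors. (A singular vector is an eigenvector of $L_0$ killed by $L_1$ and $L_2$.)

\begin{lem}\label{lem:embed}
A graded module $W$ with $R(W)\le R<\infty$ embeds in a direct sum of graded modules $E$ of countable dimension with $R(E)\le R$.
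\end{lem}

\begin{proof}
The graded modules $E$ with $R(E)\le R$ are closed under submodules, quotients and direct sums, so they form a Grothendieck category. A finitely generated object is generated by a finite dimensional subspace stable under the $L_n$ with $n\ge0$. It therefore has a finite filtration by quotients of Verma modules, and is Noetherian by \cite{FF90}. So the category is locally Noetherian. In such a category, every object embeds in a direct sum of indecomposable injectives, and any two nonzero subobjects of an indecomposable injective have nonzero intersection \cite[II.6, IV.2]{Gab62}. We show that an object $E$ with this last property has countable dimension.

The weights of $E$ lie in a single coset of $\Z$, as $E$ is indecomposable. Suppose that some $E_\lambda$ has uncountable dimension, and take the lowest such $\lambda$. Then $E_\lambda\cap\ker L_1\cap\ker L_2$ has uncountable dimension. So does the kernel $\Sigma$ of the locally nilpotent operator $N$ on that space. Each $v\in\Sigma$ defines a homomorphism $\iota_v:M(c,\lambda)\to E$, linear in $v$.

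Among the subspaces $\Sigma'\subseteq\Sigma$ of uncountable dimension, choose one for which $I=\bigcap_{v\in\Sigma'}\ker\iota_v$ is maximal. This is possible because $M(c,\lambda)$ is Noetherian. For $x\notin I$, maximality implies that the kernel of $v\mapsto\iota_v(x)$ on $\Sigma'$ has countable dimension. Fix a nonzero cyclic submodule $E'\subseteq E$. Then $\Sigma_x=\{v\in\Sigma':\iota_v(x)\in E'\}$ also has countable dimension.

Up to scalars, $M(c,\lambda)$ has countably many singular vectors. So some nonzero $v\in\Sigma'$ lies in no $\Sigma_x$ with $x\notin I$ singular. The submodule $\iota_v^{-1}(E')$ is generated by singular vectors, all of which must lie in $I$. Hence the image of $\iota_v$ meets $E'$ only in $0$, a contradiction.
\end{proof}

Orthogonal sums of $K$-tame inner products are $K$-tame, and so are their restrictions to submodules. Proposition~\ref{prop:countable} and Lemma~\ref{lem:embed} therefore give the following.

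\begin{thm}\label{thm:tame}
Every graded $\Vir_c$-module with $R(W)<\infty$ has a $K$-tame inner product with $K=C(1+|c|+R(W))$, where $C$ is an absolute constant.
\end{thm}

We end the section with the matching lower bound.

\begin{prop}\label{prop:sharp}
Let $W\ne0$ be graded with $R(W)<\infty$, and let $\sigma\le2$. Suppose that some inner product on $W$ satisfies $\Re\ip{Xw,w}\le K\|X\|_\sigma\|w\|^2$ for all inward $X$ with finitely many nonzero coefficients. Then $K\ge\max(R(W),|c|/72)$. If $c\ne0$, then $\sigma=2$.
\end{prop}

\begin{proof}
As before, $K\ge R(W)$ follows by testing on eigenvectors. Pick a singular vector $v\neq0$, of weight $\lambda$ say, and replace $W$ by the submodule that it generates. Then $N=0$. Average the inner product over the circle group $e^{i\theta(L_0-\lambda)}$. The hypothesis is preserved, because the inward cone and $\|\cdot\|_\sigma$ are rotation invariant. The inner product is now $K$-tame.

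Choose $a$ with $|a|=\frac13$ and $ac=|c|/3$, and let $n\ge1$. By \eqref{eq:energy} and the ratio test, $u=\sum_j(aL_{-n}/n)^jv/j!$ converges to a nonzero vector of $\cH_\infty$. The commutation relations give
\[
L_0u=(\lambda+aL_{-n})u,\qquad L_nu=\big(2a\lambda+\tfrac{ac}{12}(n^2-1)+a^2L_{-n}\big)u.
\]
The field $X=L_n-2L_0+(2a-a^2)L_{-n}$ is inward, and $Xu=\big(\frac{|c|}{36}(n^2-1)+2\lambda(a-1)\big)u$. The assumed inequality extends to $\cH_1$ by continuity, so
\[
\tfrac{|c|}{36}(n^2-1)-3|\lambda|\le K\big(2(1+n)^\sigma+2\big).
\]
Let $n\to\infty$.
\end{proof}

\section{Representation of the semigroup of annuli}\label{sec:rep}

With a tame inner product in hand, the representation is built as in \cite[\S\S5--6]{HT25}.

\begin{thm}\label{thm:rep}
Let $W$ be a graded module with a $K$-tame inner product. Then
\[
\pi\Big(z\prod_{1\ge t\ge0}\Exp(X(t)dt)\Big)=z\,U_X(1,0)
\]
defines a holomorphic representation of $\tAnn_c$ on $\cH$, to which $W$ exponentiates. It satisfies \eqref{eq:bound} and preserves $\cH_s$ for all $s\ge0$.
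\end{thm}

\begin{proof}
We first check compatibility with \eqref{eq:rel}. Let $h^\sigma$, $X$ and $Y$ be as there, and let $U$ be the propagator of $X$ at the parameter value $\sigma$. Equality of the mixed partial derivatives of $h$ gives $\partial_\sigma X=\partial_tY-[X,Y]$ in $\cX$ \cite[Lem.~5.4]{HT25}. As operators on $\cH_\infty$, this says
\[
\partial_\sigma X=\partial_tY-XY+YX+\omega(X,Y).
\]
For $w\in\cH_\infty$, Proposition~\ref{prop:evol} gives
\[
\partial_t\big(U(1,t)\,Y(t)\,U(t,0)w\big)=U(1,t)\big(\partial_tY-XY+YX\big)U(t,0)w.
\]
The integral of this over $[0,1]$ vanishes, because $Y=0$ at $t=0$ and $t=1$. So \eqref{eq:derivative} becomes
\[
\partial_\sigma U(1,0)w=\Big(\int_0^1\omega(X,Y)\,dt\Big)U(1,0)w.
\]
Integrating in $\sigma$ shows that $\pi$ is well defined. It is multiplicative by the composition law for $U$. Proposition~\ref{prop:evol} gives the bounds, and shows that $W$ exponentiates to $\pi$, with $\cH_\infty$ as the invariant subspace.

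By (F1) and \eqref{eq:Ubound}, $\pi$ is locally bounded. By (F1) and \eqref{eq:duhamel}, $A\mapsto\pi(A)w$ is continuous for $w\in\cH_\infty$. By (F2) and \eqref{eq:derivative}, it is holomorphic along holomorphic families. Local boundedness extends both statements to all $w\in\cH$. Finally, a strongly holomorphic function with values in $\cB(\cH)$ is norm holomorphic \cite[Lem.~6.1]{HT25}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If $R(W)<\infty$, apply Theorems~\ref{thm:tame} and~\ref{thm:rep}.

Conversely, suppose that $W$ exponentiates to $\pi$, and let $X$ be inward with finitely many nonzero coefficients. The constant paths give a strongly continuous semigroup $t\mapsto\pi(\Exp(tX))$ whose generator extends $X|_W$. Taking $X=\tau L_0$ with $\tau\in\{-1,i,-i\}$, we find $|e^{\tau\lambda}|\le\|\pi(\Exp(\tau L_0))\|$ whenever $W_\lambda\ne0$. Hence $R(W)<\infty$.

If \eqref{eq:bound} holds with the norm $\|\cdot\|_\sigma$, then differentiating $\|\pi(\Exp(tX))w\|^2$ at $t=0$ gives the hypothesis of Proposition~\ref{prop:sharp}. This proves the last two assertions.
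\end{proof}

\begin{rem}
The proof that $R(W)<\infty$ works for any Banach space completion. So a graded module that exponentiates on a Banach space also does so on a Hilbert space.
\end{rem}

\begin{rem}
An annulus with disjoint boundary circles factors as $A'\Exp(-\tau L_0)A''$ for some $\tau>0$. For a tame inner product, $e^{-\tau L_0}$ is $e^{-\tau Q}$ times a bounded operator. All such annuli therefore act by trace class operators if $\sum_\lambda e^{-\tau\Re\lambda}\dim W_\lambda<\infty$ for every $\tau>0$. This holds in particular when $W$ is finitely generated.
\end{rem}

\section{Invariant Hermitian forms}\label{sec:krein}

Let $W\neq0$ and $(\cdot,\cdot)$ be as in Theorem~\ref{B}. Then $c$ is real, the form pairs $W_\lambda$ only with $W_{\bar\lambda}$, and $N$ is symmetric for the form. We make a tame inner product compatible with the form by the standard device of interpolating between a norm and its dual.

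Let $\ip{\cdot,\cdot}_0$ be a $K$-tame inner product, and define $G$ by $(u,v)=\ip{Gu,v}_0$. On each finite dimensional block $W_\lambda+W_{\bar\lambda}$, the operator $G$ is self-adjoint and invertible, and $GW_\lambda=W_{\bar\lambda}$. So $|G|=(G^2)^{1/2}$ preserves every $W_\lambda$. Put
\[
\ip{u,v}=\ip{|G|u,v}_0,\qquad J=G|G|^{-1}.
\]
Then $(u,v)=\ip{Ju,v}$, and $J$ is a self-adjoint unitary for both inner products.

\begin{lem}\label{lem:krein}
The inner product $\ip{\cdot,\cdot}$ is $K$-tame.
\end{lem}

\begin{proof}
The $W_\lambda$ are orthogonal. Let $V$ be a finite sum of blocks, and let $T$ be an operator on $V$, with adjoint $T^\dagger$ for $(\cdot,\cdot)$. Then $GTG^{-1}$ is the $\ip{\cdot,\cdot}_0$-adjoint of $T^\dagger$, so $\big\||G|\,T\,|G|^{-1}\big\|_0=\|T^\dagger\|_0$. The three lines theorem, applied to $\zeta\mapsto|G|^\zeta T|G|^{-\zeta}$, gives
\begin{equation}\label{eq:interp}
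\|T\|=\big\||G|^{1/2}\,T\,|G|^{-1/2}\big\|_0\le\|T\|_0^{1/2}\|T^\dagger\|_0^{1/2}.
\end{equation}
Taking $T=N$ shows that $\|N\|\le1$.

Next let $X$ be inward, and let $P$ be the projection onto $V$ along the other weight spaces. Put $T=PX|_V$, so that $T^\dagger=PX^\dagger|_V$. The field $X^\dagger$ is inward and $\|X^\dagger\|_2=\|X\|_2$. So for $t\ge0$, both $\|e^{tT}\|_0$ and $\|e^{tT^\dagger}\|_0$ are at most $e^{tK\|X\|_2}$. By \eqref{eq:interp}, so is $\|e^{tT}\|$. Differentiating at $t=0$ gives \eqref{eq:QEI} for $w\in V$, and $V$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $\ip{\cdot,\cdot}_0$ from Theorem~\ref{thm:tame}, and apply Theorem~\ref{thm:rep} to the inner product of Lemma~\ref{lem:krein}. The operator $J$ and the form extend to $\cH$, and $(Xu,v)=(u,X^\dagger v)$ for $u,v\in\cH_\infty$. Given an inward path $X$, put $X'(t)=X(1-t)^\dagger$. By Proposition~\ref{prop:evol},
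\[
\tfrac d{dt}\big(U_X(t,0)u,\;U_{X'}(1-t,0)v\big)=0\qquad(u,v\in\cH_\infty).
\]
Comparing $t=0$ with $t=1$ gives $(U_X(1,0)u,v)=(u,U_{X'}(1,0)v)$. By continuity, $(\pi(A)u,v)=(u,\pi(A^\dagger)v)$ for all $u,v\in\cH$ and all $A\in\tAnn_c$.
\end{proof}

\end{document}
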